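# Hyperchaos and escape in the pulsed Rössler system: the role of the pulse direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Rössler system driven by periodic δ-pulses of amplitude $A$ and period $T$ in a direction $e=(e_1,e_2,e_3)$. We prove that at large amplitudes the sign of $g=e_2+pe_1$ divides the hemisphere $e_3\ge0$ into two parts. If $g>0$, the stroboscopic map has a hyperbolic horseshoe with two positive Lyapunov exponents at periods close to an explicit critical period. If $g<0$, then below the critical period every trajectory with $z\ge0$ goes to infinity. We also give an escape criterion that holds for all $A$ and $T$ and is sharp as $T\to0$. The proofs use no computer assistance.

## 1. Introduction

Oscillators driven by short periodic pulses serve as models in radiophysics, chemistry and biology. When the unforced system has a limit cycle, weak pulses produce synchronization tongues, and stronger pulses may produce chaos. Wang and Young [11] proved that kicked limit cycles can give rise to strange attractors with one positive Lyapunov exponent.

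In a three-dimensional phase space the outcome also depends on the direction of the pulses. Kuznetsov, Stankevich and Turukina [4] found different charts of regimes for the Rössler system pulsed along the $x$ axis and along the $z$ axis. In the second case the threshold of escape to infinity tends to zero with the period. The papers [5, 9] study the stabilization of runaway trajectories by pulses. Panteleeva and Stankevich [8] let the direction vary. They observed hyperchaos for the $y$ axis and for one oblique direction, and quasi-periodic motion at small periods for the $x$ axis. These findings are numerical and concern particular parameters and directions.

Chaos in the autonomous Rössler system has been established with computer assistance, in the form of symbolic dynamics [13] and recently of strange attractors [1]. Hyperchaos has been established in the same way for the four-dimensional Rössler system [12]. We know of no proof of hyperchaos for the pulsed system, and of no criterion that says which directions produce it.

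The purpose of this work is to give such a proof and such a criterion. We show that at large amplitude the stroboscopic map degenerates to a noninvertible map of the plane, whose form depends on the direction. We then find horseshoes for these maps. Here we use Marotto's snap-back repellers [7], which were applied to piecewise linear maps in [3] and to higher-dimensional perturbations in [6]. We also use a fixed point index argument of the kind known from period doubling [2]. The escape criterion rests on a quadratic auxiliary function, a tool used for the autonomous system in [10].

Section 2 introduces the model and states the results. Section 3 treats the limit cases of small period and infinite amplitude. Section 4 shows which limit map corresponds to which direction and completes the proof of hyperchaos.

## 2. Object of study

We consider the model of [8]:

$$
\dot x=-y-z+Fe_1,\qquad \dot y=x+py+Fe_2,\qquad \dot z=q+z(x-r)+Fe_3, \tag{2.1}
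$$

where $F(t)=A\sum_n\delta(t-nT)$ and $e=(\sin\varphi\cos\psi,\ \sin\varphi\sin\psi,\ \cos\varphi)$. Throughout, $0<p<2$, $q>0$ and $r>0$. Numerical values quoted below refer to $(p,q,r)=(0.2,0.1,1.5)$, as in [4]. The equilibria listed in [8] belong to these values, although its text interchanges $p$ and $q$. Both choices are covered.

Put

$$
g=e_2+pe_1,\qquad M=\begin{pmatrix}0&-1\\1&p\end{pmatrix},\qquad \omega=\sqrt{1-p^2/4},\qquad L=e^{TM},\qquad K=L^{-1}.
$$

Along solutions of $\dot u=Mu$ we have $\frac{d}{dt}|u|^2=2pu_2^2$. Hence the Euclidean norm $\kappa=\|K\|$ is less than 1.

Let $U=(a,b)$ be the $T$-periodic solution of $\dot U=MU+(e_1,e_2)\sum_n\delta(t-nT)$. For $0<t<T$ it equals $e^{tM}(I-L)^{-1}(e_1,e_2)$. The substitution $(x,y)=AU(t)+(X,Y)$ turns (2.1) into

$$
\dot X=-Y-z,\qquad \dot Y=X+pY,\qquad \dot z=q+z\,(X+Aa(t)-r)+Fe_3. \tag{2.2}
$$

Thus pulses in the $(x,y)$ plane are exactly equivalent to a modulation of $r$.

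We have $L_{21}=-L_{12}=\omega^{-1}e^{pT/2}\sin\omega T$, $L_{22}=L_{11}+pL_{21}$ and $dL_{11}/dT=-L_{21}$. These relations give

$$
a(0+)=\Gamma\,(H_+e_1-g),\qquad a(0-)=-\Gamma\,(H_-e_1+g), \tag{2.3}
$$

where

$$
\Gamma=\frac{L_{21}}{\det(I-L)},\qquad H_\pm(T)=\frac{\int_0^Te^{\pm pt/2}\sin\omega t\,dt}{e^{\pm pT/2}\sin\omega T}.
$$

On $(0,\pi/\omega)$ the factor $\Gamma$ is positive. The functions $H_\pm$ increase there from $0$ to $\infty$, because the integrands are log-concave. For $g\ne0$ define the **critical period** $T_c\in(0,\pi/\omega]$ by

$$
H_+(T_c)=\frac g{e_1}\ \text{ if }e_1g>0,\qquad H_-(T_c)=-\frac g{e_1}\ \text{ if }e_1g<0,\qquad T_c=\frac\pi\omega\ \text{ if }e_1=0.
$$

Between pulses $\ddot a-p\dot a+a=0$, so the zeros of $a$ are simple and $\pi/\omega$ apart. By (2.3), for $T<T_c$ the function $a$ is bounded away from zero and has the sign of $-g$.

Let $P$ be the stroboscopic map from $t=-T/2$ to $t=T/2$. A **hyperchaotic horseshoe** is a compact uniformly hyperbolic set of an iterate of $P$, with two unstable directions and one stable direction, on which this iterate is conjugate to the full shift on two symbols. Every invariant measure on it has exponents $\Lambda_1\ge\Lambda_2>0>\Lambda_3$, which is the signature of hyperchaos used in [8]. Being hyperbolic, such a set persists under small changes of all parameters.

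**Theorem 1 (hyperchaos).** *Let $g>0$, and let $e_3\ge0$ or $e_1<0$.*

*(a) For every sufficiently large $A$ there is a period $T(A)$ at which $P$ has a hyperchaotic horseshoe, and $T(A)\to T_c$ as $A\to\infty$.*

*(b) If $e_1>0$, the period can be chosen independently of $A$. There is $\delta>0$ such that, for all but countably many $T\in(T_c-\delta,T_c)$, the map $P$ has a hyperchaotic horseshoe for all $A>A_0(T)$.*

**Theorem 2 (escape).** *Let $e_3\ge0$ and $R=\max\{0,\ r-A\inf a\}$.*

*(a) If $4p(q+Ae_3/T)>R^2$, every trajectory starting in $z\ge0$ tends to infinity. In particular, this holds if $g<0$, $T<T_c$ and $A\ge r/\inf a$. For pulses along the $z$ axis it holds whenever $A/T>r^2/(4p)-q$.*

*(b) Fix $\nu=A/T$. If*

$$
4p(q+\nu e_3)>\max\{0,\ r+\nu g\}^2, \tag{2.4}
$$

*then (a) applies for all small $T$. If the opposite strict inequality holds, then for all small $T$ there is a $T$-periodic solution with $z>0$.*

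*(c) Let $g>0$, $r^2>4pq$ and $z_+=(r+\sqrt{r^2-4pq})/(2p)$. Then (2.4) holds for some $\nu>0$ if and only if $e_3>gz_+$.*

Below, $c$ and $C$ denote positive constants independent of $A$. We write $u\asymp v$ if $cv\le u\le Cv$.

## 3. Limit cases

### 3.1. Escape and the limit of small periods

*Proof of Theorem 2.* (a) The half-space $z\ge0$ is forward invariant. Solutions in it exist for all positive times, since between pulses $\frac{d}{dt}\big(\frac{x^2+y^2}{2}+z\big)=py^2+q-rz$. Put

$$
V=\tfrac12(X^2+Y^2)+z-RX.
$$

By (2.2), between pulses

$$
\dot V=pY^2+RY+q+z\,(R-r+Aa)\ge q-\frac{R^2}{4p}.
$$

Each pulse increases $V$ by $Ae_3$. Under the stated inequality, therefore, $V\to+\infty$. In the first special case $R=0$. In the second, $a\equiv0$ and $R=r$.

(b) As $T\to0$ we have $U=-T^{-1}M^{-1}(e_1,e_2)+O(1)$, so $a=-g/T+O(1)$. Hence $R\to\max\{0,r+\nu g\}$, which proves the first claim.

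Let $v$ be the autonomous vector field. Then $(P-\mathrm{Id})/T\to v+\nu e$ in $C^1$ on compact sets. The zeros of $v+\nu e$ are given by

$$
x=pz-\nu g,\qquad y=\nu e_1-z,\qquad pz^2-(r+\nu g)z+q+\nu e_3=0.
$$

The Jacobian determinant at a zero is $2pz-r-\nu g$. Under the opposite inequality the quadratic has two simple positive roots. By the implicit function theorem they continue to fixed points of $P$.

(c) For $g>0$, inequality (2.4) says that $pz^2-rz+q+\nu(e_3-gz)>0$ for all real $z$. Taking $z=z_+$ gives $e_3>gz_+$. Conversely, let $z_0=e_3/g>z_+$ and $\nu=(2pz_0-r)/g>0$. Then the minimum of the quadratic is attained at $z_0$ and equals $pz_0^2-rz_0+q>0$. ∎

### 3.2. Planar maps for the limit of large amplitudes

Let $G$ be a $C^1$ map defined on an open set $\Omega\subset\mathbb R^2$. We say that $G$ has a **repelling horseshoe** if there are a closed disc $D$ and two inverse branches $D\to\operatorname{int}D$ of some iterate $G^n$, with disjoint images and with derivatives of norm at most $1/2$.

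A **snap-back repeller** is a repelling fixed point $u$ of an iterate of $G$ that has, under this iterate, a nonconstant backward orbit converging to $u$ along which the derivative is invertible. It yields a repelling horseshoe. Indeed, take a small disc around $u$ and follow the constant and the nonconstant backward orbits for sufficiently many steps.

**Lemma 1.** *Let $G$ have a repelling horseshoe. Suppose that $P$, in coordinates $(\xi,z)$ depending on $A$, converges to $(G(\xi),0)$ in $C^1$ on compact subsets of $\Omega\times[-1,1]$. Then $P$ has a hyperchaotic horseshoe for large $A$.*

*Proof.* Near each of the two branches, the implicit function theorem lets us write $P^n(\xi,z)=(\bar\xi,\bar z)$ as

$$
(\xi,\bar z)=\Phi_j(\bar\xi,z),\qquad j=0,1.
$$

For large $A$, the map $\Phi_j$ sends $D\times[-1,1]$ into itself and contracts the norm $\max(|\xi|,|z|)$ by a factor $2/3$.

For any two-sided sequence $(j_k)$, the equations $(\xi^k,z^{k+1})=\Phi_{j_k}(\xi^{k+1},z^k)$ have a unique solution by the contraction principle. Changing the symbols with $|k|>m$ moves $(\xi^0,z^0)$ by $O((2/3)^m)$, and different sequences give different orbits. This gives the conjugacy with the shift.

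Tangent vectors satisfy

$$
\max(|\delta\xi^k|,|\delta z^{k+1}|)\le\tfrac23\max(|\delta\xi^{k+1}|,|\delta z^k|).
$$

So the cone $|\delta z|\le|\delta\xi|$ is strictly invariant and expanded forward, and the cone $|\delta\xi|\le|\delta z|$ is strictly invariant and expanded backward. ∎

Two planar maps will arise. The first is the **mirror fold**

$$
G_{\rm m}(\xi)=L\big(1-|1-\xi_1|,\ \xi_2\big),
$$

which is smooth off the line $\ell=\{\xi_1=1\}$.

**Lemma 2.** *For all but countably many $T>0$, and also for $T=\pi/\omega$, the map $G_{\rm m}$ has a repelling horseshoe in $\{|\xi|<B,\ \xi\notin\ell\}$ for any $B>2/(1-\kappa)$.*

*Proof.* Write $G=G_{\rm m}$ and $\sigma=\operatorname{diag}(-1,1)$. The inverse branches to the left and to the right of $\ell$ are restrictions of the affine maps

$$
f_0(\xi)=K\xi,\qquad f_1(\xi)=\sigma K\xi+(2,0).
$$

Both contract by the factor $\kappa$ and preserve the ball $|\xi|<B$, which contains all periodic points. It therefore suffices to find a horseshoe off $\ell$ with a small disc around a periodic point.

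*Step 1: excluded periods.* Outside a countable set of $T$, every finite composition $f$ of $f_0$ and $f_1$ has two properties:

- (α) the fixed point of $f$ is not on $\ell$;
- (β) the line $f(\ell)$ is not parallel to $\ell$.

The fixed point is analytic in $T>0$. As $T\to\infty$ it tends to $(0,0)$ or $(2,0)$. Hence (α) fails only on a discrete set.

Property (β) says that $Q_{12}\ne0$ for the linear part $Q=\sigma^{j_1}K\cdots\sigma^{j_m}K$. Let $\mu,\bar\mu$ be the eigenvalues of $M$, and let $\Pi=(M-\bar\mu I)/(\mu-\bar\mu)$. Then $K=e^{-\mu T}\Pi+e^{-\bar\mu T}\bar\Pi$, so $Q_{12}$ is a finite sum of exponentials in $T$. Since $\Pi$ is a projector of rank one, the coefficient of $e^{-m\mu T}$ is $\pm(\operatorname{tr}\sigma\Pi)^{j_2+\dots+j_m}\,\Pi_{12}$. It is nonzero, because

$$
\operatorname{tr}\sigma\Pi=\frac{p}{\mu-\bar\mu},\qquad \Pi_{12}=-\frac1{\mu-\bar\mu}.
$$

So (β) also fails only on a discrete set. Fix $T$ outside all these sets.

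*Step 2: there are infinitely many cycles.* We have $|G(\xi)|\ge(|\xi|-2)/\kappa$. On a large circle, therefore, $\mathrm{Id}-G^n$ is homotopic to $-G^n$ without zeros. The latter map is proper and not onto, so its degree is zero.

By (α), the fixed points of $G^n$ lie off the fold lines. Since $\|(DG^n)^{-1}\|<1$ and the dimension is two, each has index

$$
\operatorname{sign}\det(I-DG^n)=\operatorname{sign}\det DG^n.
$$

If there were finitely many cycles, we could take $n$ equal to twice a common multiple of their periods. All indices would then be $+1$. As $0$ is a fixed point, their sum would be positive, a contradiction.

Assume from now on that there is no repelling horseshoe.

*Step 3: close approaches to $\ell$ recur.* Index a cycle backward, so that $G(\xi^{k+1})=\xi^k$, and put $d_k=\operatorname{dist}(\xi^k,\ell)>0$. The mirror image of $\xi^k$ in $\ell$ has the same image under $G$ as $\xi^k$. Apply to it the inverse branches of the cycle. After $m$ steps we get a point within $2\kappa^md_k$ of $\xi^{k+m}$.

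If $2\kappa^md_k<d_{k+m}$ for all $m\ge1$, these points lie on the correct sides of $\ell$, and we obtain a snap-back repeller. Hence for every $k$ there is $m\ge1$ with

$$
d_{k+m}\le2\kappa^md_k.
$$

Choose the indexing so that $d_0=\min_k d_k$. Iterating, we find $0=k_0<k_1<\dots$ with $d_0\le d_{k_j}\le2^j\kappa^{k_j}d_0$. Thus

$$
d_{k_j}\le2^jd_0,\qquad k_j\le jm_0,\qquad m_0=\frac{\ln2}{\ln(1/\kappa)}.
$$

*Step 4: cycles stay uniformly away from $\ell$.* Suppose that $d_0\to0$ along a sequence of cycles. A diagonal subsequence gives a sequence $(\xi^k)$, each term being the image of the previous one under $f_0$ or $f_1$. It also gives increasing times $k_j\le jm_0$ with $\xi^{k_j}\in\ell$.

Infinitely many gaps $k_{j+1}-k_j$ are at most $2m_0$. For each such gap, $\xi^{k_{j+1}}\in\ell\cap f(\ell)$, where $f$ is a composition of length at most $2m_0$. By (β), these intersections form a finite set. Some point of $\ell$ therefore occurs twice in the sequence, which contradicts (α). So all cycles lie at distance at least some $d>0$ from $\ell$.

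*Step 5.* By Step 2 and boundedness, there are distinct periodic points $u,v$ with $|u-v|<d/4$. The inverse branches along both cycles are valid on the disc of radius $d/2$ around $u$. For a large common multiple of the periods, they contract this disc into disjoint small neighborhoods of $u$ and $v$. This is a repelling horseshoe, contrary to the assumption.

*The period $T=\pi/\omega$.* Here $L=-\lambda I$ with $\lambda=e^{\pi p/(2\omega)}>1$. The line $\xi_2=0$ is invariant, the transverse multiplier is $-\lambda$, and on this line $G$ is affinely conjugate to the tent map $v\mapsto1-\lambda|v|$.

If $\lambda>\sqrt2$, the backward orbit $\xi_1=0,\ 2,\ -2/\lambda,\ 2/\lambda^2,\dots$ gives a snap-back repeller.

For any $\lambda>1$, put $v=(1-\lambda)w$. On $|w|<1/(\lambda(\lambda-1))$ the second iterate is $w\mapsto1-\lambda^2|w|$, and the intermediate iterate avoids the turning point. This interval contains all bounded orbits of the new tent map, since they satisfy $|w|\le1/(\lambda^2-1)$. Finitely many such steps reduce the claim to the case $\lambda>\sqrt2$. ∎

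The second planar map is the **exponential fold**

$$
G_{\rm e}(\xi)=L\big(\xi_1-\beta e^{\xi_1},\ \xi_2\big).
$$

**Lemma 3.** *For every $T>0$ and all small $\beta>0$, the map $G_{\rm e}$ has a repelling horseshoe.*

*Proof.* Write $\beta=e^{-n}$ with $n$ large, and fix $\kappa'\in(\kappa,1)$. On the disc $D_0=\{|\xi|\le n+2\ln n\}$ we have $|K\xi|\le\kappa'n$.

For $|u|\le\kappa'n$, the equation $w-\beta e^w=u$ has a solution $w(u)$ that is exponentially close to $u$ in $C^1$. This gives an inverse branch of $G_{\rm e}$ that contracts $D_0$ into itself. Its fixed point is $\xi^*=o(1)$.

The concave function $w-\beta e^w$ takes the value $(K\xi^*)_1$ a second time at $w'=n+\ln n+o(1)$, with nonzero derivative. So $(w',\xi_2^*)\in D_0$ is a second preimage of $\xi^*$. Its iterates under the contracting branch converge to $\xi^*$, which is therefore a snap-back repeller. ∎

## 4. Transformation of the map with the direction of the pulses

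In this section $g>0$ and $T$ is close to $T_c$. Put $\alpha=\max\{a(0+),a(0-)\}$. It equals $a(0+)$ if $e_1\ge0$ and $a(0-)$ if $e_1\le0$. By (2.3), $\alpha$ changes sign from minus to plus at $T_c$.

At $T=T_c$ the function $a$ is negative between pulses, and its zeros at the endpoints are simple. Hence, uniformly for $T$ near $T_c$ and $0<|t|\le T/2$,

$$
a(t)\le\alpha-c|t|,\qquad a(t)\le-c\ \text{ if }e_1t<0,\qquad b(0+)=-\dot a(0+)\ge c\ \text{ if }e_1\ge0. \tag{4.1}
$$

Let $W(t)=e^{-tM}(X,Y)$ and $\mathbf i=(1,0)$. Then

$$
\dot W=-z\,e^{-tM}\mathbf i,\qquad x=Aa(t)+\big(e^{tM}W(t)\big)_1. \tag{4.2}
$$

In the coordinates $W=W(-T/2)$, $z_{\rm in}=z(-T/2)$, the stroboscopic map is

$$
P(W,z_{\rm in})=\big(LW(T/2),\ z(T/2)\big).
$$

With $\Theta(s,t)=\int_s^t(x-r)$, between pulses we have

$$
z(t)=z(t_0)e^{\Theta(t_0,t)}+q\int_{t_0}^te^{\Theta(s,t)}\,ds. \tag{4.3}
$$

These formulas also hold for complex data, on which solutions depend holomorphically. We will use Cauchy's inequalities to pass from bounds on values to bounds on derivatives.

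### 4.1. Directions that give the mirror fold

If a pulse throws the trajectory into $x>0$, a short spike of $z$ reflects it back to $x<0$. The next lemma makes this precise.

**Lemma 4.** *Let $e_3\ge0$ and $B>0$. Assume one of the following:*

*(i) $e_1>0$, and $T\in(T_c-\delta,T_c)$ is fixed, where $\delta=\delta(B)$ is small;*

*(ii) $e_1=0$, $e_3>0$, and $T=T(A)\to T_c$ is chosen so that $\alpha=-\sqrt{A^{-1}\ln\ln A}$.*

*Put $h=A|\alpha|$ and $\xi=W/h$. Then $P\to(G_{\rm m},0)$ in $C^1$ on compact subsets of $\{|\xi|<B,\ \xi_1\ne1\}\times[-1,1]$. In case (ii), $G_{\rm m}$ is taken at $T=T_c$.*

*Proof.* Put $N=h^2/A$. It equals $\alpha^2A$ in case (i) and $\ln\ln A$ in case (ii), so $N\to\infty$. On the given compact set, $|\xi_1-1|\ge4c_1$ for some $c_1\in(0,1)$. Variations are taken along tangent vectors with $|\delta W|\le h$ and $|\delta z_{\rm in}|\le1$.

In Stages 1 and 3 we estimate $z$ under the assumption that $W(t)$ stays within $c_1h$ of its value at the start of the stage. The estimate will give $\int|z|=o(h)$. By (4.2) and continuity, this justifies the assumption.

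*Stage 1: before the pulse.* Take complex data with $|W|\le2Bh$ and $|z_{\rm in}|\le2$.

In case (i), (4.1) gives $\operatorname{Re}x\le-cA/2$ if $\delta$ is small. By (4.3), both $\int|z|$ and $z(0-)$ are $O(1/A)$. For real data we also have $z(0-)\ge c/A$, since $|x-r|\le CA$ and the contribution of $z_{\rm in}$ is exponentially small.

In case (ii), $\operatorname{Re}x\le Ch-cA|t|$. Hence $\operatorname{Re}\Theta\le CN$ and $|z|\le C(\ln A)^C=o(h)$.

In both cases $W(0)=W+o(h)$, and by Cauchy's inequalities $\delta W(0)=\delta W+o(h)$. For real data, the values just after the pulse satisfy

$$
x_0=h(\xi_1-1)+o(h),\qquad y_0\asymp A,\qquad AN^{-3}\le z_0\le CA,\qquad |\delta z_0|\le Cz_0. \tag{4.4}
$$

*Stage 2: reflection.* This stage is needed only when $\xi_1>1$. Put

$$
u=x-r,\qquad E=\tfrac12u^2+z,\qquad \tau=C_1\frac{\ln N}{h},
$$

where $C_1$ is a large constant. Then $u_0\asymp h$, $z>0$, and $\dot E=q-uy$.

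As long as $y\asymp A$ and $E\le u_0^2$, on $[0,\tau]$ the variable $y$ changes by $O(A\tau)=o(h)$, and $E$ changes by $O(hA\tau)=o(h^2)$. So these bounds hold on the whole interval, and

$$
E=\tfrac12u_0^2+o(h^2),\qquad \dot u=-y-z<0.
$$

The motion has three phases.

- While $u\ge u_0/2$, we have $(\ln z)^{\cdot}\ge u_0/2$ and $h^2N^{-4}\le z\le Ch^2$. This phase lasts $O(h^{-1}\ln N)$.
- While $|u|\le u_0/2$, we have $z\ge u_0^2/4$. This phase lasts at most $4/u_0$.
- Afterwards $\dot z\le q-u_0z/2$.

If $C_1$ is large, it follows that $z(\tau)\le A=h^2/N$. The value of $E$ then gives $u(\tau)=-u_0+o(h)$.

For the variations put $\rho=\delta z/z$. Then

$$
\dot{\delta x}=-\delta y-z\rho,\qquad \dot{\delta y}=\delta x+p\,\delta y,\qquad \dot\rho=\delta x-q\rho/z.
$$

The quantity $J=\delta x^2+\delta y^2+(z+\tau^{-2})\rho^2$ satisfies $J(0)\le Ch^2$ by (4.4), and

$$
\dot J\le2p\,\delta y^2+2\tau^{-2}\rho\,\delta x+\dot z\rho^2\le\Big(2p+\tau^{-1}+\frac{\max(\dot z,0)}{z+\tau^{-2}}\Big)J.
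$$

At any zero of $\dot z$ we have $\ddot z=\dot uz<0$, so $z$ has at most one interval of growth. Therefore

$$
J\le C(1+\tau^2\max z)\,h^2\le Ch^2\ln^2N.
$$

This gives $|\delta x|,|\delta y|\le Ch\ln N$ on $[0,\tau]$, and

$$
|\delta z(\tau)|\le\sqrt{z(\tau)J(\tau)}\le Ch^2N^{-1/2}\ln N.
$$

Next, $\delta E=u\,\delta x+\delta z$ has derivative $-y\,\delta x-u\,\delta y$. It thus changes by $O(A\ln^2N)=o(h^2)$. Since $\delta z=o(h^2)$ at both ends of the interval, we obtain

$$
\delta x(\tau)=-\delta x_0+o(h),\qquad \delta y(\tau)=\delta y_0+o(h).
$$

Finally, $A\,(U(\tau)-U(0+))=O(A\tau)=o(h)$ and $\tau\to0$. Hence $W(\tau)=h(2-\xi_1,\xi_2)+o(h)$, and the same relation holds for variations.

*Stage 3: relaxation.* Let $t_0=0+$ if $\xi_1<1$, and $t_0=\tau$ if $\xi_1>1$. Put

$$
\xi'=(1-|1-\xi_1|,\ \xi_2),\qquad Z_0=h^2N^{-1/3}.
$$

We have shown that $W(t_0)=h\xi'+o(h)$, together with variations, and that $z(t_0)$ and $\delta z(t_0)$ are $o(Z_0)$.

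Take complex data with $|W(t_0)-h\xi'|\le c_1h$ and $|z(t_0)|\le Z_0$. Since $\xi_1'\le1-4c_1$, formulas (4.1) and (4.2) give

$$
\operatorname{Re}(x-r)\le-h-cAt+h(1-2c_1)+Cht\le-c_1h-cAt/2,
$$

provided $\delta$ is small in case (i). The constant $C$ here depends on $B$ but not on $c_1$. By (4.3),

$$
\int|z|\le CZ_0/h=o(h),\qquad |z(T/2)|\le Z_0e^{-cA}+C/h=o(1).
$$

By Cauchy's inequalities, the variations of $W(T/2)-W(t_0)$ and of $z(T/2)$ are $o(h)$ and $o(1)$, respectively. Thus $P\to(L\xi',0)$ in $C^1$. ∎

### 4.2. Directions that give the exponential fold

For the remaining directions the trajectory enters $x>0$ shortly before the pulse. We tune the period so that the resulting small spike of $z$ is just enough to create a fold.

**Lemma 5.** *Let $e_1<0$, or let $e_1=e_3=0$. For every $\beta>0$ there are $T(A)\to T_c$ and $\tau(A)\to0$ such that, in the coordinate $\xi=\tau W$, we have $P\to(G_{\rm e},0)$ in $C^1$ on compact subsets of $\mathbb R^2\times[-1,1]$. Here $G_{\rm e}$ is taken at $T=T_c$.*

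*Proof. Choice of the period.* For $T$ slightly larger than $T_c$, the function $a$ is positive on an interval $(t_-,t_+)$ with $t_-<0\le t_+$. Here $t_+=0$ if $e_1<0$. Put $\tau=t_+-t_-$, so that $\tau\asymp|t_-|\asymp\alpha$. Elsewhere on $[-T/2,T/2]$,

$$
a(t)\le-c\operatorname{dist}(t,[t_-,t_+]). \tag{4.5}
$$

For $-T/2\le s\le t_+$ and $t_-\le t\le T/2$ define

$$
S=A\int_{t_-}^{t_+}a,\qquad w_-(s)=\exp\Big(-A\int_{t_-}^sa\Big),\qquad w_+(t)=\exp\Big(-A\int_t^{t_+}a\Big),
$$

and let $I_\pm$ be the integrals of $w_\pm$ over these ranges. Then $S\asymp A\tau^2$ and

$$
\exp\Big(A\int_s^ta\Big)=e^Sw_-(s)w_+(t).
$$

Since the zeros of $a$ are simple, $-\ln w_-(s)\asymp A(s-t_-)^2$. If $e_1=0$, likewise $-\ln w_+(t)\asymp A(t-t_+)^2$. If $e_1<0$, then $-\ln w_+(t)\asymp A\tau|t|$ for $t<0$, and $-\ln w_+(t)\asymp At$ for $t>0$.

Suppose $A\tau^2\ge1$. Then $I_-\asymp A^{-1/2}$, while $I_+\asymp A^{-1/2}$ or $I_+\asymp(A\tau)^{-1}$ in the two cases. In either case the probability density $w_\pm/I_\pm$ has mass at most $Ce^{-cu\sqrt A}$ at distance greater than $u$ from $t_\pm$.

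The quantity $q\tau e^SI_-I_+$ is continuous in $T$. It tends to $0$ when $A\tau^2=1$, and to $\infty$ when $A\tau^2=C\ln A$ with $C$ large. We may therefore choose $T(A)\to T_c$ so that

$$
q\tau e^SI_-I_+=\beta. \tag{4.6}
$$

Then $S\asymp A\tau^2\asymp\ln A$.

*Estimates.* Take complex data with $|\xi|\le B$ and $|z_{\rm in}|\le2$. Put

$$
Z(t)=\int_{-T/2}^t|z|,\qquad \eta=(\ln A)^{-1/4}.
$$

We work on the maximal time interval on which

$$
\tau Z(t)\le\beta e^B+1,\qquad\text{and}\qquad \tau Z(t)\le\eta\ \text{ whenever }t\le t_+-\eta\tau. \tag{4.7}
$$

On this interval $|X-r|\le C/\tau$ by (4.2). Apply (4.3) from $t_0=-T/2$, adding the pulse term $Ae_3e^{\Theta(0,t)}$ for $t>0$.

Three contributions are negligible.

- If $s\le t\le t_-$ or $t_+\le s\le t$, then (4.5) gives
$$
\operatorname{Re}\Theta(s,t)\le-cA(t-s)^2+C(t-s)/\tau\le C-\tfrac c2A(t-s)^2.
$$
These values of $s$ contribute $O(A^{-1/2})$ to $z(t)$.
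- The term with $z_{\rm in}$ is $O(1)$ for $t\le t_-$ by the same bound. For $t\ge t_-$ it is at most $2\exp(S-cA+C/\tau)$.
- The pulse term occurs only if $e_1<0$. By (4.1) it is at most $Ae^{-cAt}$.

Together they contribute $O(1)$ to $Z$ and $o(1)$ to $z(T/2)$.

There remains the region $s\le t$, $s<t_+$, $t>t_-$. Put

$$
\Delta=\frac{|s-t_-|+|t-t_+|}{\tau}.
$$

On $[t_-,t_+-\eta\tau]$, formulas (4.2) and (4.7) give $X-r=(\xi_1+O(\eta))/\tau$. This interval differs from $[s,t]$ by a set of length at most $(\eta+\Delta)\tau$. Hence

$$
e^{\Theta(s,t)}=e^Sw_-(s)w_+(t)\exp\big(\xi_1+O(\eta+\Delta)\big). \tag{4.8}
$$

Only values of $X$ at times up to $t$ have been used.

Let $\mathbb E$ denote integration against the product density $w_-(s)w_+(t)/(I_-I_+)$. The set $\{\Delta>u\}$ has mass at most $C\exp(-cu\sqrt{\ln A})$. So for every fixed $C$,

$$
\mathbb E\,e^{C\Delta}\to1,\qquad \mathbb E\big[e^{C\Delta}\mathbf 1_{\Delta\ge\eta}\big]=O\big(e^{-c(\ln A)^{1/4}}\big)=o(\eta).
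$$

Note that $t\le t_+-\eta\tau$ implies $\Delta\ge\eta$. Therefore (4.6) and (4.8) give $\tau Z(t)\le\beta e^B+o(1)$ throughout, and $\tau Z(t)=o(\eta)$ for $t\le t_+-\eta\tau$. Both inequalities in (4.7) are thus strict. Since (4.3) also bounds $z$, the solution exists and satisfies (4.7) on all of $[-T/2,T/2]$.

The condition $s>t$ implies $\Delta>1$, so it removes mass $o(1)$. Using (4.8) once more,

$$
\tau\int_{-T/2}^{T/2}z\,e^{-tM}\mathbf i\,dt=\beta\,\mathbb E\big[e^{\xi_1+O(\eta+\Delta)}e^{-tM}\mathbf i\;\mathbf 1_{s\le t}\big]+O(\tau)\longrightarrow\beta e^{\xi_1}\mathbf i.
$$

Also $z(T/2)\to0$, because $w_+(T/2)\le e^{-cA}$. By (4.2), $P\to(G_{\rm e},0)$ uniformly on the complex domain. Since $B$ is arbitrary, Cauchy's inequalities give the $C^1$ convergence. ∎

### 4.3. Proof of Theorem 1

Let $e_1>0$, so that $e_3\ge0$. Choose $B>2/(1-\kappa)$ at $T=T_c$. The same inequality holds for nearby $T$. Lemmas 4(i), 2 and 1 then give part (b). To obtain part (a), take admissible periods increasing to $T_c$, and pass from each to the next once $A$ is large enough.

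If $e_1=0$ and $e_3>0$, then $T_c=\pi/\omega$, and part (a) follows from Lemmas 4(ii), 2 and 1.

In the remaining cases, $e_1<0$ or $e_1=e_3=0$. Fix $\beta$ as in Lemma 3 at $T=T_c$, and apply Lemmas 5 and 1. ∎

## 5. Conclusion

On the hemisphere $0<\varphi\le\pi/2$, the picture at large amplitudes changes across the great circle $\sin\psi+p\cos\psi=0$. On one side, every direction produces a hyperchaotic horseshoe near the critical period. On the other side, all trajectories with $z\ge0$ escape at periods below the critical one.

Theorem 1 covers both directions for which hyperchaos was seen in [8]. These are the $y$ axis, with $T_c\approx3.16$, and $\varphi=\psi=\pi/4$, with $T_c\approx1.82$. It also covers the $x$ axis, with $T_c\approx0.40$, for which [8] reports quasi-periodic motion at small periods.

Theorem 2 identifies the escape threshold observed in [4, 8] for the $z$ axis. As $T\to0$ it is the line $A=(r^2/(4p)-q)\,T=2.7125\,T$. When the pulses are tilted to the side $g>0$, this high-frequency escape region closes at

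$$
\tan\varphi\,(\sin\psi+p\cos\psi)=1/z_+.
$$

This corresponds to a tilt of about $7.7^\circ$ toward the $y$ axis and about $34^\circ$ toward the $x$ axis.

The horseshoes constructed here are not attractors, and the amplitude thresholds in Theorem 1 are not explicit. Our results therefore do not certify individual points of the charts in [8], nor do they describe the tongues at moderate amplitudes. The existence of a hyperchaotic attractor remains open, as does a full classification for $e_3<0$ and for $g=0$.

## References

1. Caby T. Existence of SRB measures for some Rössler systems. arXiv:2611.23279 (2026).
2. Franks J. Period doubling and the Lefschetz formula. Trans. Amer. Math. Soc. 287 (1985), 275–283.
3. Glendinning P., Wong C. H. Border collision bifurcations, snap-back repellers, and chaos. Phys. Rev. E 79 (2009), 025202.
4. Kuznetsov A. P., Stankevich N. V., Turukina L. V. Features of pulsed synchronization of an autooscillatory system with a three-dimensional phase space. Tech. Phys. Lett. 32 (2006), 343–346. See also arXiv:nlin/0612015.
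5. Kuznetsov A. P., Stankevich N. V., Turukina L. V. Stabilizing the Rössler system by external pulses on a runaway trajectory. Tech. Phys. Lett. 34 (2008), 618–621.
6. Li M.-C., Lyu M.-J., Zgliczyński P. Topological entropy for multidimensional perturbations of snap-back repellers and one-dimensional maps. Nonlinearity 21 (2008), 2555–2567.
7. Marotto F. R. Snap-back repellers imply chaos in $\mathbb R^n$. J. Math. Anal. Appl. 63 (1978), 199–223.
8. Panteleeva P. Yu., Stankevich N. V. Transformation of synchronization picture with a change of an external pulse action direction in three-dimensional Rössler system. arXiv:2303.11069 (2023).
9. Stankevich N. Stabilization and complex dynamics initiated by pulsed force in the Rössler system near saddle-node bifurcation. Nonlinear Dynamics 112 (2024).
10. Starkov K. E., Starkov K. K. Localization of periodic orbits of the Rössler system under variation of its parameters. Chaos, Solitons & Fractals 33 (2007), 1445.
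11. Wang Q., Young L.-S. Strange attractors in periodically-kicked limit cycles and Hopf bifurcations. Commun. Math. Phys. 240 (2003), 509–529.
12. Wilczak D., Serrano S., Barrio R. Coexistence and dynamical connections between hyperchaos and chaos in the 4D Rössler system: a computer-assisted proof. SIAM J. Appl. Dyn. Syst. 15 (2016), 356–390.
13. Zgliczyński P. Computer assisted proof of chaos in the Rössler equations and in the Hénon map. Nonlinearity 10 (1997), 243–252.
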